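# Nonlocal symmetries as point symmetries of finite coverings for a class of scalar and coupled nonlinear ordinary differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gladwin Pradeep, Chandrasekar, Senthilvelan and Lakshmanan constructed nonlocal symmetries of the ordinary differential equations (ODEs) that are connected to linear ones by $U=g\,e^{\int f\,dt}$. They left open whether these are point symmetries of a covering system, and hence generate groups. We study this question for all finite-dimensional coverings at once. In every order $m\ge2$, the exponential symmetry lifts exactly when $f$ is of an explicit Riccati type, and the symmetries induced by linear superposition lift exactly for the Riccati–Abel chains. We also prove a converse to their construction: outside these chains, every point symmetry of a covering of order $r$ comes from the linear equation if $m\ge 2r+6$. For coupled systems we remove the assumption of equal couplings and find the least number of nonlocal variables that the exponential symmetries need.

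## 1. Introduction

A nonlocal symmetry of an ODE has coefficients that contain integrals of the unknown function. It may serve to lower the order, but it does not by itself generate a transformation group. The usual remedy is to adjoin the integrals as new variables and to look for Lie point symmetries of the enlarged system, called a covering [3, 4, 5]. The symmetry must then act on the new variables too. This calls for further integrals, and the process need not stop.

Gladwin Pradeep et al. [1] considered the equations that the transformation $U=g\,e^{\int f\,dt}$ of [2] connects to linear ODEs. They obtained a nonlocal symmetry from each point symmetry of the linear equation. For two coupled equations they did so when the two couplings are equal. In Sec. 2.2 of [1] they raised, but did not pursue, the possibility of obtaining these symmetries as point symmetries of a covering.

Bruzón, Gandarias and Senthilvelan [6] found symmetries of this kind for the Riccati and Abel chains. Muriel and Romero related the covering method to $\lambda$-symmetries [7] and found a $\lambda$-symmetry common to all members of the chain generated by any $f(u)$ [8]. Muriel and Nucci [9] derived generalized symmetries and general solutions for $f=ku^p$. Catalano Ferraioli [4] showed that every $\lambda$-symmetry lifts to a covering if its action on the new variable may depend on derivatives. That lift requires solving a partial differential equation which, as he notes, should be at least as hard as the ODE. To our knowledge, no earlier result decides which equations of the class admit a point lift when the covering is not prescribed.

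In this paper we allow any finite number of nonlocal variables and prove the following.

* For every order $m\ge2$ we find exactly when the exponential symmetry lifts and when the superposition symmetries lift. Outside one explicit family, no fibre-preserving symmetry of the linear equation gives a nonlocal point symmetry (Theorem 1).
* For $m\ge2r+6$ the same family is obtained when all point symmetries of all coverings of order $r$ are allowed. Outside the Riccati–Abel chains, the construction of [1] accounts for all of them (Theorem 2).
* For any number of equations with arbitrary couplings we give a complete set of nonlocal symmetries. We also find the exact size of the smallest covering for the exponential ones (Theorems 3 and 4).

Our method regards the flow of a symmetry as a family of first order equations driven by one common input. This viewpoint is borrowed from ensemble controllability [10].

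Section 2 treats the symmetries constructed in [1] and gives examples. Section 3 proves the converse, Sec. 4 deals with coupled systems, and Sec. 5 concludes. The appendix completes one case of the proof of Proposition 1.

## 2. Nonlocal symmetries

All functions are complex analytic, and all statements are local, near generic points. Let $m\ge2$, $D=d/dt$ and $D_f=D+f(t,x)$. We consider

$$\big(D_f^m+c_1(t)D_f^{m-1}+\dots+c_m(t)\big)\,g(t,x)=0,\qquad g_x\ne0. \tag{1}$$

The function $U=g\,e^{\int f\,dt}$ then satisfies

$$LU=U^{(m)}+c_1U^{(m-1)}+\dots+c_mU=0. \tag{2}$$

We take $u=g$ or $y=\log u$ as the dependent variable and write $f=f(t,u)=F(t,y)$. Equation (1) is then an ODE of order $m-1$ for
$$X=\dot U/U=\dot y+F.$$

A *covering of order $r$*, where $1\le r\le m-1$, consists of (1) and equations

$$\dot w=H(t,y,\dot y,\dots,y^{(r)},w),\qquad w=(w_1,\dots,w_k), \tag{3}$$

with $k$ finite. The function $H$ need not involve all its arguments. A *symmetry of the covering* is a Lie point symmetry

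$$Y=\xi\,\partial_t+\mu\,\partial_y+\psi\cdot\partial_w \tag{4}$$

of the system (1), (3), with coefficients depending on $t,y,w$.

We call $Y$ *local* if $\xi$ and $\mu$ are functions of $t$, $y$ and of quantities that (3) keeps constant for every function $y(t)$. If there are no such quantities, this means $\xi_w=\mu_w=0$. Otherwise we call $Y$ *nonlocal*.

The construction of [1] assigns to a point symmetry $\Lambda=\xi\partial_t+\eta\partial_U$ of (2) the solutions $\mu$ of

$$D\mu+F_y\mu+\xi F_t+F\,D\xi=D(\eta/U). \tag{5}$$

This equation says that $\xi\partial_t+\mu\partial_y$ and $\Lambda$ act in the same way on $X$. The generator $U\partial_U$ gives the *exponential symmetry* $\mu=e^{-\int F_y\,dt}$. In this section we consider the fibre-preserving generators

$$\Lambda=\xi(t)\,\partial_t+\big(a(t)U+\zeta(t)\big)\partial_U. \tag{6}$$

For $m\ge3$ it is classical that (2) has no other point symmetries [12].

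A *realization* of $\Lambda$ is a symmetry (4) of some covering that has the same $\xi$, has $(\xi,\mu)\ne0$, and satisfies (5). If $\zeta\neq0$, the integral $\int f\,dt$ occurs in (5), and it is required to be a function of $t,y,w$.

Two families will appear. Equation (1) is of *Riccati type* if

$$F_{yyy}=\rho(t)F_y-\tfrac12\dot\rho(t) \tag{7}$$

for some $\rho$. Putting $\rho=p^2$ and integrating, we get

$$f=b_0+b_1u^{p}+b_2u^{-p}+\frac{\dot p}{p}\log u\qquad\text{or}\qquad f=b_0+b_1\log u+b_2\log^2u, \tag{8}$$

where $p$ and the $b_i$ are functions of $t$. Equation (1) is of *chain type* if $f=b_0(t)+b_1(t)u^p$ with $p$ a positive integer. This subfamily contains the linear equations, the Riccati chain ($p=1$) and the Abel chain ($p=2$).

### 2.1 General theory

Let $Y$ be a symmetry of a covering of order $r$. Treat $t,w,y,\dot y,\ddot y,\dots$ as independent variables. Define $D$ using (3) but not (1), and prolong $Y$ to the derivatives of $y$ as usual. We assume for now that

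$$DY=(Y+D\xi)D \tag{9}$$

holds identically, where $D\xi$ acts by multiplication. On $t$ and the $y^{(j)}$ it holds by construction. On $w$ it reads $D\psi=YH+H\,D\xi$, which is true on solutions. It therefore holds identically whenever this equation contains no derivative beyond $y^{(m-1)}$.

Adjoin auxiliary variables $\ell_0,\ell_1,\dots$ with
$$Y\ell_n=\ell_{n+1},\qquad D\ell_n=-(Y+D\xi)^nF.$$
This preserves (9). Put $v=e^{\ell_0}$, $U=u/v$ and $\eta=YU$. Then $\eta/U=\mu-\ell_1$ satisfies (5).

For any function $\phi$ write $\phi_s=\sum_n s^nY^n\phi/n!$, and let $\tau_s=Dt_s$. Then

$$u_s=U_sv_s,\qquad D\log v_s=-\tau_s\,f(t_s,u_s). \tag{10}$$

We evaluate only at points where finitely many $\ell_n$ are nonzero, so the series we use converge for small $s$.

The function $y_s$ is a component of the flow of (4), so it depends only on $s,t,y,w$. Hence we have the following *finiteness property*: at a fixed point, the functions $s\mapsto Ky_s$, with $K$ ranging over all derivations, span a space of dimension at most $k+2$.

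Now take $t,w,\ell_n,U^{(j)}$ as coordinates. By (3) and (10), $Dw$ and $D\ell_n$ involve no $U^{(j)}$ with $j>r$. Therefore the rules

$$\partial_j=\partial/\partial U^{(j)}\quad(j\ge r),\qquad \partial_{j-1}=[\partial_j,D]\quad(j\in\mathbb Z)$$

consistently define derivations. They satisfy $\partial_jt=0$ and $\partial_jU^{(i)}=\delta_{ij}$.

Define $\operatorname{ord}\phi$ as the largest $j$ with $\partial_j\phi\ne0$, and as $-\infty$ if there is none. Let $\mathcal A_j$ be the algebra of functions of order at most $j$. A series in $s$ is said to lie in $\mathcal A_j$ if its coefficients do. We have $\operatorname{ord}D\phi=\operatorname{ord}\phi+1$, so a negative order counts the integrations that separate $\phi$ from $U$. For instance, $Dv=-vf(t,Uv)$ gives $v\in\mathcal A_{-1}$.

We call $Y$ *regular* if (9) holds and

$$\xi\in\mathcal A_{-4},\qquad \eta=aU+\zeta,\qquad a\in\mathcal A_{-3},\quad \zeta\in\mathcal A_{-1},\quad\partial_{-1}\zeta\in\mathcal A_{-2}. \tag{11}$$

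**Lemma 1.** *A regular $Y$ preserves $\mathcal A_j$ for all $j\ge\operatorname{ord}\xi$. It also preserves*
$$\mathcal M=\{\phi\in\mathcal A_0:\ \partial_0\phi,\ \partial_{-1}\phi\in\mathcal A_{-2}\}.$$

*Proof.* The prolongation formula gives $\operatorname{ord}YU^{(i)}\le i$, so $Y$ preserves $\mathcal A_j$ for large $j$. The first claim follows by downward induction from $DY\phi=YD\phi+D\xi\,D\phi$.

The set $\mathcal M$ is an $\mathcal A_{-2}$-module containing $U$ and $\eta$. For $\phi\in\mathcal M$ write
$$\phi=(\partial_0\phi)U+\chi,\qquad D\chi=(\partial_{-1}\phi)U+\chi',\qquad \chi,\chi'\in\mathcal A_{-1}.$$
Then $Y((\partial_0\phi)U)\in\mathcal M$ and $Y\chi\in\mathcal A_{-1}$. Finally,
$$\partial_{-1}Y\chi=\partial_0(Y+D\xi)D\chi=(Y+D\xi+a)\,\partial_{-1}\phi\in\mathcal A_{-2}.\qquad\square$$

**Lemma 2.** *Let $\mathfrak k$ be a Lie algebra of vector fields $\kappa(s,y)\partial_y$. Suppose that the restrictions of the coefficients $\kappa$ to a curve $y=\gamma(s)$ span a space $E$ of finite dimension $n\ge2$. Then $\dim\mathfrak k\le n+1$.*

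*Proof.* We may take $\gamma=0$. Let $\kappa=e(s)y^j+O(y^{j+1})$ be a coefficient of an element of $\mathfrak k$, with $j\ge1$ and $e\ne0$. Taking $j$ brackets with elements of $\mathfrak k$ shows that $eE^j\subset E$, where $E^j$ is the span of $j$-fold products.

Elements of $E$ have $n$ distinct orders of vanishing at $s=0$, so $\dim E^j\ge j(n-1)+1$. Hence $j=1$. Multiplication by $e$ then has an eigenvector in $E$, so $e$ is constant. The fields that vanish on the curve therefore form a space of dimension at most one. $\square$

Let $\mathfrak g$ be the smallest Lie algebra that contains $\partial_y$ and is stable under the bracket with $\partial_t-F\partial_y$. Its elements have the form $\phi(t,y)\partial_y$. Let $\mathfrak g_t$ be its restriction to a fixed value of $t$.

**Lemma 3.** *If $\mathfrak g_t$ is finite-dimensional for all $t$ in an open set, then (1) is of Riccati type.*

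*Proof.* If $F_{yy}=0$, take $\rho=0$. Suppose $F_{yy}\neq0$. By Lie's theorem [12], in a suitable coordinate $z$ the algebra $\mathfrak g_t$ lies in the span of $\partial_z,z\partial_z,z^2\partial_z$. Its coefficients therefore solve
$$\phi_{yyy}+2S\phi_y+S_y\phi=0,$$
where $S$ is the Schwarzian derivative of $z$. Since $\phi=1$ is a solution, $S_y=0$.

Thus an operator $\partial_y^3-\rho(t)\partial_y$ kills the coefficients $F_y$ and $F_{ty}-FF_{yy}+F_y^2$. The first condition shows that $\rho$ is analytic and that $F_{yyy}-\rho F_y=e(t)$. The second then reduces to $(\dot\rho+2e)F_{yy}=0$, which gives (7). $\square$

**Proposition 1.** *If $Y$ is regular and $\zeta\ne0$, then (1) is of chain type.*

*Proof.* We may assume $f_{uu}\ne0$. We write $f^{(j)}=\partial_u^jf$.

By Lemma 1, $U_s\in\mathcal M$ and $v_s\in\mathcal A_{-1}$. The parameters
$$t_s,\qquad\tau_s,\qquad a_s=\partial_0U_s,\qquad a_s'=\partial_{-1}U_s$$
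lie in $\mathcal A_{-2}$, so $\partial_0$ and $\partial_{-1}$ kill them. On $\mathcal A_{-1}$ we have $\partial_{-1}=\partial_0D$. By (10), $\partial_0$ and $\partial_{-1}$ therefore act on the pair $(U_s,v_s)$ as the vector fields

$$a_s\partial_U\qquad\text{and}\qquad a_s'\partial_U-\tau_sa_sv^2f_u(t_s,Uv)\,\partial_v .$$

Their iterated brackets have no $\partial_U$ component. Freeze the parameters and $U_s$ at a point $P$, and use the coordinate $y=\log(Uv)$. The iterated brackets $K$ then give a Lie algebra $\mathfrak k$ of fields $\kappa(s,y)\partial_y$, with $(Ky_s)(P)=\kappa(s,y_s(P))$. By the finiteness property these functions of $s$ span a space of finite dimension $n$.

Put $K_1=\partial_{-1}$ and $K_{j+1}=[\partial_0,K_j]$. Then

$$K_j\log v_s=-\tau_s(a_sv_s)^jf^{(j)}(t_s,u_s),\qquad j\ge1. \tag{12}$$

For $j\ge2$, the element of $\mathfrak k$ given by $K_j$ has the coefficient
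$$\kappa_j=-\tau_s\lambda_s^j\,u^jf^{(j)}(t_s,u),\qquad \lambda_s=a_s/U_s,\quad u=e^y.$$
In particular $n\ge1$. The case where $n=1$ at generic points is treated in the appendix. Here we suppose $n\ge2$ at generic points, so that $\mathfrak k$ is finite-dimensional by Lemma 2.

We first show that $f$ is a polynomial in $u$. As $s$ and $u$ vary, the power series in $z$

$$\sum_{j\ge0}\kappa_{j+2}\frac{z^j}{j!}=-\tau_s\lambda_s^2u^2f_{uu}\big(t_s,u(1+\lambda_sz)\big)$$

span a finite-dimensional space $\mathcal P$. For each $s$, a linear relation among the $\kappa_j$ is an Euler equation for $f_{uu}(t_s,\cdot)$. A solution of an Euler equation continues analytically along every path that avoids $0$, and it is holomorphic at $0$ only if it is a polynomial. So the series is either a polynomial or has radius of convergence exactly $1/|\lambda_s|$.

Series with different finite radii are linearly independent. The second alternative thus occurs for only finitely many values of $|\lambda_s|$. But $\lambda_s$ is not constant, because $d\lambda_s^{-1}/ds=\zeta\ne0$ at $s=0$. The series is therefore a polynomial for a dense set of $s$. Polynomials in $\mathcal P$ have bounded degree, so by continuity it is a polynomial at $s=0$.

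Write $f(t,u)=\sum b_iu^i$. At $s=0$, $K_j$ acts as a nonzero multiple of $u^jf^{(j)}\partial_y$ for every $j\ge1$. The fields with $j\ge2$ span the fields $u^i\partial_y$ with $i\ge2$ and $b_i\ne0$. Since
$$[u^i\partial_y,u^j\partial_y]=(j-i)u^{i+j}\partial_y,$$
two distinct positive exponents generate an infinite-dimensional algebra. So only one exponent $p\ge2$ occurs.

The bracket $[K_1,K_2]$ now acts as a nonzero multiple of $b_1u^{p+1}\partial_y$, which forces $b_1=0$. This holds for an open set of $t$. Some $p$ occurs for uncountably many $t$, so $uf_{uu}=(p-1)f_u$ identically. $\square$

**Proposition 2.** *Let $Y$ be regular, with $\zeta=0$ and $\xi,a\in\mathcal A_{-\infty}$. If (1) is not of Riccati type, then $\mu\in\mathcal A_{-\infty}$ and $Y$ is local.*

*Proof.* By Lemma 1, $U_s=a_sU$ with $t_s,a_s\in\mathcal A_{-\infty}$. Put $B=U\partial_0$ and $D'=D-XB$. Then $B$ kills $\mathcal A_{-\infty}$, $D'$ preserves it, and

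$$By_s=1,\qquad D'y_s=\frac{Da_s}{a_s}-\tau_sF(t_s,y_s).$$

Let $\mathcal K$ be the smallest Lie algebra that contains $B$ and is stable under the bracket with $D'$. Every $K\in\mathcal K$ kills $\mathcal A_{-\infty}$, and $Ky_s$ is a function of $y_s$ and of parameters in $\mathcal A_{-\infty}$. Freezing these parameters gives a Lie algebra $\mathfrak k$ as before. Its restriction to $s=0$ is $\mathfrak g_t$.

If $n\ge2$ at generic points, Lemmas 2 and 3 show that (1) is of Riccati type. Hence $n=1$. Since $By_s=1$, every $Ky_s$ is independent of $s$, and so $K\mu=0$.

The set of functions killed by $\mathcal K$ is stable under $D'$, and $D=D'$ on it. Thus $\partial_0D^j\mu=0$ for all $j\geq 0$. As $\mu=Yy\in\mathcal A_0$, this gives $\mu\in\mathcal A_{-\infty}$.

The functions $D^j\xi$ and $D^j\mu$ now depend only on the finitely many variables $t,w,y,\dots,y^{(r)}$. At a generic point they are functions of $t$ and of finitely many of themselves, say $z$, and these satisfy a closed system $Dz=h(t,z)$. The first integrals of this system are constant for every $y(t)$. Since $\xi$ and $\mu$ are functions of $t$ and these integrals, $Y$ is local. $\square$

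**Theorem 1.** *Let $m\ge2$, and let $\Lambda$ be a symmetry (6) of the linear equation (2).*

*(a) The exponential symmetry has a realization if and only if (1) is of Riccati type. Two nonlocal variables then suffice.*

*(b) If $\zeta\ne0$ and $\Lambda$ has a realization, then (1) is of chain type. Conversely, for chain type all the generators $\zeta\partial_U$, $L\zeta=0$, are realized in a single covering.*

*(c) If (1) is not of Riccati type, every realization of $\Lambda$ is local.*

*Proof.* Let $Y$ realize $\Lambda$. When $\zeta\neq0$, write $\bar U(t,y,w)$ for the function called $U$ in (5). Equation (5) and $D\bar U=X\bar U$ contain no derivative beyond $y^{(m-1)}$, so they hold identically. By induction, $D^j\mu$ is a function of $t,\mu,\bar U,y,\dots,y^{(j)}$. Hence $YH$ contains no derivative beyond $y^{(r)}$, and (9) holds.

The ratio $I=U/\bar U$ satisfies $DI=0$. Equation (5) gives
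$$YU=(a+I_0)U+I\zeta,\qquad DI_0=0.$$
All coefficients here have order $-\infty$, so $Y$ is regular. Proposition 1 now gives the first half of (b), and Propositions 1 and 2 give (c).

Suppose that the exponential symmetry is realized and (1) is not of Riccati type. Proposition 2 gives $\mu\in\mathcal A_{-\infty}$. Applying $\partial_0$ to $D\mu=-F_y\mu$ gives $F_{yy}=0$, a contradiction.

Conversely, assume (7) and take

$$\begin{gathered}\dot w_1=-F_yw_1,\qquad \dot w_2=-F_{yy}w_1,\\ Y=w_1\partial_y+w_1w_2\,\partial_{w_1}+\tfrac12(w_2^2+\rho w_1^2)\,\partial_{w_2}.\end{gathered} \tag{13}$$

Then $YX=0$, so $Y$ preserves (1). It preserves the equation for $w_1$ identically. The condition for $w_2$ reduces to $(F_{yyy}-\rho F_y+\tfrac12\dot\rho)w_1^2=0$, which is (7). This proves (a).

Finally let $f=b_0+b_1u^p$ and put $\theta=e^{\int b_0dt}$. As nonlocal variables take the coefficients of a polynomial $z$ of degree at most $p$ on the $m$-dimensional space $\ker L$. Set

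$$U=u\,\theta\,z(0)^{1/p},\qquad \frac{d}{dt}z(\zeta)=p\,b_1\theta^{-p}\big(U+\zeta(t)\big)^p\quad(\zeta\in\ker L).$$

Then $\dot U/U=X$. In the variables $t,U,z$ the covering consists of (2) and the equations for $z$. For each $\zeta_0\in\ker L$ it is invariant under the point transformation
$$U\mapsto U+\zeta_0,\qquad z(\zeta)\mapsto z(\zeta+\zeta_0).$$
The generators of this group realize all the $\zeta\partial_U$. $\square$

If $F_{yy}\ne0$, the symmetry (13) is nonlocal. Indeed, suppose $w_1=\phi(t,y,I)$ with $I$ constant for every $y(t)$. Then $\phi_t+\phi_y\dot y=-F_y\phi$, which forces $\phi_y=0$ and hence $F_{yy}=0$. If $F_{yy}=0$, the exponential symmetry is an ordinary point symmetry of (1).

### 2.2 Examples

**(a) Example 1.** The question in [1] was raised for $(D+f(x))^2x^n=0$. Its exponential symmetry, called $\Omega_4$ there, has a realization exactly when
$$f=b_0+b_1x^q+b_2x^{-q}\qquad\text{or}\qquad f=b_0+b_1\log x+b_2\log^2x,$$
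with constant $q$ and $b_i$. The symmetries $\Omega_2$ and $\Omega_3$, which come from $\partial_U$ and $t\partial_U$, have realizations exactly when $f=b_0+b_1x^{np}$ with $p$ a positive integer. For $f=x+x^2$, none of the three can be realized with finitely many nonlocal variables.

**(b) Example 2.** The Ermakov–Pinney equation in [1] has $g=x$ and $f=b/x^2$ with $b\neq0$. It is of Riccati type but not of chain type. Its exponential symmetry has a realization, whereas those induced by $\sin\omega t\,\partial_U$ and $\cos\omega t\,\partial_U$ have none.

**(c) Example 3.** Since $YX=0$, the field (13) is a symmetry for every ODE in $t$ and $X$ alone. Example 3 of [4] is the equation $\dot X=0$ with $f=t/u-u$. There a point lift with one nonlocal variable was sought and found not to exist. This $f$ satisfies (7) with $\rho=1$, so (13) gives a point lift with two.

## 3. Nonlocal symmetries: the converse for higher order ODEs

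We now drop the assumption that $Y$ comes from the linear equation.

**Theorem 2.** *Let $Y$ be any symmetry of any covering of order $r$, and let $m\ge2r+6$.*

*(a) If (1) is not of chain type, then $Y$ satisfies (5) with $\eta=aU$, and along each solution $\xi\partial_t+aU\partial_U$ is a point symmetry of (2).*

*(b) If (1) is not of Riccati type, then $Y$ is local.*

*Hence, if $F_{yy}\ne0$, equation (1) has a nonlocal symmetry in some covering of order $r$ if and only if $f$ has one of the forms (8).*

The coverings $\dot w=H(t,x,\dot x,w)$ used with $\lambda$-symmetries have $r=1$. For them the theorem applies to all $m\ge8$, with any number of variables $w$.

*Proof.* The equation $D\psi=YH+H\,D\xi$ contains no derivative beyond $y^{(2r-1)}$, so (9) holds. The functions $\xi$ and $\eta$ have order at most $r-1$. Put $Q=\eta-\xi\dot U$. The main task is to show that $Y$ is regular.

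*Step 1: $\operatorname{ord}Q\le1$ and $\partial_1Q=-\xi$.* We argue as in the proof of Bäcklund's theorem. Suppose the claim fails. Then there is $e\ge1$ such that
$$YU^{(j)}=D^jQ+\xi U^{(j+1)}$$
has order $j+e$ for all large $j$. So $Y$ raises every large order by exactly $e$, and $Y^ny^{(j)}$ has order $j+ne$. But $Y^ny^{(j)}$ is the $n$th derivative at $s=0$ of $(\tau_s^{-1}D)^jy_s$, which has order at most $j+r-1$. This is a contradiction.

*Step 2: the determining equation.* We first note that

$$[\partial_i,\partial_j]=0\qquad\text{if } i+j\ge2r. \tag{14}$$

Such relations are familiar from the theory of singular controls [11]. For $|i-j|\le1$ both indices are at least $r$, and (14) is clear. For $i\ge j+2$ it follows by induction on $i-j$ from the Jacobi identity
$$[\partial_i,\partial_j]=[[\partial_i,\partial_{j+1}],D]-[\partial_{i-1},\partial_{j+1}].$$

The function $Y(LU)=LQ+\xi D(LU)$ vanishes on solutions. By Step 1 it has order at most $m$, and
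$$\partial_mY(LU)=A:=\partial_0Q-mD\xi.$$
By (14), $\operatorname{ord}A\le2r-1<m$. Thus $Y(LU)-A\,LU$ has order below $m$ and vanishes on solutions, so it is zero:

$$LQ=A\,LU-\xi\,D(LU). \tag{15}$$

*Step 3: $Y$ is regular.* For a function $\phi$ form the series

$$\mathcal H\phi=\sum_{i,j\in\mathbb Z}(\partial_i\partial_j\phi)\,z_1^iz_2^j .$$

The exponent $j$ is bounded above, so multiplication by $z_1+z_2$ is injective on such series. By (14), a nonzero term with $i+j\ge2r$ has both $i,j\le\operatorname{ord}\phi$. Therefore the homogeneous components of degree at least $2r$ are Laurent polynomials, and
$$\deg\mathcal H\phi\le\max(2r-1,\,2\operatorname{ord}\phi).$$
Moreover $\mathcal HD\phi=(D+z_1+z_2)\mathcal H\phi$. So applying $D$ multiplies the top component by $z_1+z_2$.

Let $d=\max(\operatorname{ord}A,\operatorname{ord}\xi+1)$, so that $d<m$. Suppose that $m+d\ge2r+4$. Then $\mathcal H$ of the right side of (15) has the top component

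$$T=(\partial_dA)\big(z_1^dz_2^m+z_1^mz_2^d\big)-(\partial_{d-1}\xi)\big(z_1^{d-1}z_2^{m+1}+z_1^{m+1}z_2^{d-1}\big)\ne0,$$

of degree $m+d$. By (15), $T$ equals $(z_1+z_2)^4$ times the top component of $\mathcal HD^{m-4}Q$. That component has degree $m+d-4\ge2r$, so it is a Laurent polynomial.

However, a nonzero Laurent polynomial in $z_1/z_2$ with at most four terms cannot have a fourfold zero at $-1$, by the Vandermonde determinant. Hence $d\le2r+3-m\le-3$.

It follows that $\xi\in\mathcal A_{-4}$ and that $\mathcal H$ of the right side of (15) has degree at most $2r+3$. So $\deg\mathcal HQ\le2r+3-m\le-3$. This gives $\partial_0Q\in\mathcal A_{-3}$ and $\partial_{-1}Q\in\mathcal A_{-2}$. Since $\eta=Q+\xi\dot U$, Step 1 now yields (11) with $a=\partial_0Q$.

*Step 4: conclusion.* Suppose (1) is not of chain type. By Proposition 1, $\zeta=0$, so $Q=aU-\xi\dot U$. Reducing $LQ$ modulo $LU$ and $D(LU)$ gives an expression
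$$\sum_{j=0}^{m-1}B_jU^{(j)}.$$
Each $B_j$ is a linear combination, with coefficients depending on $t$, of the $D^ia$ with $i\le m-j$ and the $D^i\xi$ with $i\le m-j+1$.

This expression vanishes on solutions, and hence identically. By (11) every $B_j$ has order at most $m-3$. Applying $\partial_{m-1}$ and $\partial_{m-2}$ gives

$$\begin{aligned}0=B_{m-1}&=mDa-\tbinom m2D^2\xi+\cdots,\\ 0=B_{m-2}&=\tbinom m2D^2a+(m-1)c_1Da-\tbinom m3D^3\xi+\cdots,\end{aligned}$$

where the dots stand for lower derivatives of $\xi$. Eliminating $Da$ leaves a linear ODE for $\xi$ with leading term $\frac1{12}m(m^2-1)D^3\xi$ and coefficients depending on $t$. As $D$ raises every finite order, $\xi\in\mathcal A_{-\infty}$, and then $a\in\mathcal A_{-\infty}$.

Now all the $B_j$ have order $-\infty$, so they all vanish. The equations $B_j=0$ are the determining equations for a point symmetry $\xi\partial_t+aU\partial_U$ of (2). This proves (a). Part (b) follows from Proposition 2, and the last assertion follows from (b) and (13). $\square$

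**Example 4.** Some lower bound on $m$ is necessary. Take $L=D^2$, the covering $\dot v=-fv$, and $F=q+q_y$ for a function $q(t,y)$. In the variables $t,U=u/v,v$ the covering reads
$$\ddot U=0,\qquad dv+vf\,dt=0.$$
The field $Y=U\partial_t-uq\,\partial_v$ preserves the first equation. Taking the Lie derivative of the one-form shows that it preserves the second exactly when
$$q_{ty}=qq_{yy}-q_y^2.$$

One solution is $q=\log\theta+t/\theta-1$, where $\theta(t,y)$ is defined by $y=\theta-t\log\theta$. To check this, use $q_y=1/\theta$, $\theta_y=\theta/(\theta-t)$ and $\theta_t=\theta_y\log\theta$. At $t=0$ we get $F=\log y+1/y-1$, which is not of Riccati type. Yet $\xi=u/v$ is nonlocal. So Theorem 2(b) fails for $m=2$, and Theorem 1(c) does not extend to the generator $U\partial_t$.

## 4. Coupled nonlinear ODEs

Consider $N$ equations of the form (1), all of order $m$, for $x=(x_1,\dots,x_N)$. The $i$th equation has its own linear operator $L_i$ and its own functions $f_i(t,x)$ and $g_i(t,x)$. The $f_i$ are arbitrary, and the $y_i=\log g_i$ are assumed to form a coordinate system.

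Now $y$, $F$ and $X=\dot y+F$ are vectors, and $F_y$ is the Jacobian matrix. Let $M$ be a fundamental matrix of $DM=-F_yM$, and let $\eta/U$ denote the vector with components $\eta_i/U_i$.

**Theorem 3.** *Let $\xi\partial_t+\sum\eta_i\partial_{U_i}$ be a point symmetry of the system $L_iU_i=0$, and let $C$ be a constant vector. Put*

$$\mu=M\Big(C+\int M^{-1}\big[D(\eta/U)-F\,D\xi-\xi F_t\big]dt\Big). \tag{16}$$

*Then $\xi\partial_t+\mu\cdot\partial_y$ is a nonlocal symmetry in the sense of [1], that is, $Q=\mu-\xi\dot y$ solves the linearized system. Along any solution, every solution of the linearized system arises in this way with $\xi=0$ and $\eta_i=\zeta_i(t)\in\ker L_i$.*

*Proof.* A variation $Q$ of $y$ changes $X$ by $DQ+F_yQ$. The system consists of the equations $L_iU_i/U_i=0$, each written in terms of $X_i$. The variations of $X_i$ that solve the linearization of the $i$th equation are exactly $D(\zeta_i/U_i)$ with $L_i\zeta_i=0$. So the linearized system is equivalent to
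$$DQ+F_yQ=D(\zeta/U),\qquad L_i\zeta_i=0.$$
This proves the last assertion. For a point symmetry take $\zeta_i=\eta_i-\xi\dot U_i$. The equation then becomes the vector form of (5), whose general solution is (16). $\square$

The columns of $M$ are the $N$ exponential symmetries. Let $\mathfrak g$ be the smallest Lie algebra that contains all the $\partial_{y_i}$ and is stable under the bracket with $\partial_t-F\cdot\partial_y$. Define $\mathfrak g_t$ as before.

**Theorem 4.** *The $N$ exponential symmetries can be realized together near $t=t_0$, in a covering with $k$ nonlocal variables, if and only if*
$$k\ge\dim\mathfrak g_{t_0}-N.$$
*In particular, no finite covering realizes them together if $\mathfrak g_{t_0}$ is infinite-dimensional.*

*Proof.* Let $Y_1,\dots,Y_N$ realize the columns of $M$. Use the phase space coordinates $t,y,w,X,\dots,X^{(m-2)}$. Each $Y_a$ commutes with the time evolution and kills $t$ and all the $X^{(j)}$. So, for every frozen value $c=(c_0,\dots,c_{m-2})$ of the $X^{(j)}$, it commutes with

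$$D_c=\partial_t+(c_0-F)\cdot\partial_y+H(t,y,c,w)\cdot\partial_w .$$

Let $\tilde{\mathfrak g}$ be the smallest Lie algebra that contains the differences $D_c-D_{c'}$ and is stable under brackets with the $D_c$. It projects onto $\mathfrak g$ and commutes with the $Y_a$.

If an element of $\tilde{\mathfrak g}$ vanishes at a point $P$ with $t=t_0$, it vanishes at all points reached from $P$ by the flows of the $Y_a$. Since $M$ is invertible, these points project onto an open set of values of $y$. The image of the element in $\mathfrak g_{t_0}$ is therefore zero. The values of $\tilde{\mathfrak g}$ at $P$ span at most $N+k$ dimensions, so $\dim\mathfrak g_{t_0}\le N+k$.

For the converse we use the classical lift of a Lie system to its group [13]. Let $\mathfrak g_{t_0}$ be finite-dimensional. Choose coordinates $z(t,y)$, with $z=y$ at $t=t_0$, in which $\partial_t-F\cdot\partial_y$ becomes $\partial_t$. Then $\mathfrak g$ is stable under differentiation in $t$. By Taylor expansion, $\partial_{y_i}$ becomes a curve $Z_i(t)$ in $\mathfrak g_{t_0}$. The relation $\dot y=X-F$ becomes
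$$\dot z=\sum_iX_iZ_i(t).$$

The algebra $\mathfrak g_{t_0}$ is transitive, so the $z$-space is a local homogeneous space $G/G_0$ with $\dim G=\dim\mathfrak g_{t_0}$. Lift the last equation to $G$ by right-invariant fields. This gives a covering of order one with $\dim\mathfrak g_{t_0}-N$ nonlocal variables.

The left-invariant fields are symmetries of this covering, and they fix $t$ and $X$. Their $y$-components solve $D\mu=-F_y\mu$, and $N$ of them are independent. Larger values of $k$ are obtained by adding constant variables. $\square$

For $N=1$ and $f=u+1/u$, the algebra $\mathfrak g_t$ has dimension three. So the two nonlocal variables in Theorem 1(a) cannot be reduced to one.

**Example 5.** Let $g_i=x_i$. The coupled modified Emden system of [1] has $f_1=f_2=a_1x_1+a_2x_2$. If $a_1a_2\ne0$, then $\mathfrak g$ is spanned by $\partial_{y_1}$, $\partial_{y_2}$ and the two fields $x_i(\partial_{y_1}+\partial_{y_2})$. Exactly two nonlocal variables are needed.

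Now take the unequal couplings $f_1=x_1$ and $f_2=\gamma x_1+x_2$. Then $\mathfrak g$ is spanned by $\partial_{y_1}$, $\partial_{y_2}$, the field $e=x_1(\partial_{y_1}+\gamma\partial_{y_2})$, and the commuting fields

$$(\operatorname{ad}e)^j(x_2\partial_{y_2})=\gamma(\gamma+1)\cdots(\gamma+j-1)\,x_1^jx_2\,\partial_{y_2},\qquad j\ge0.$$

A finite covering for the two exponential symmetries exists exactly when $\gamma=-n$ with $n$ a nonnegative integer. The least number of nonlocal variables is then $n+2$. So this number is unbounded even for two second order equations with linear couplings.

## 5. Conclusion

The construction of [1] works for every $f$, but its symmetries generate groups on finitely many variables only in special cases. In every order, the exponential symmetry does so exactly for the families (8), and the superposition symmetries do so exactly for the Riccati–Abel chains. For $m\ge2r+6$, no symmetry of any covering of order $r$ is nonlocal unless $f$ has one of the forms (8). For coupled systems, equal couplings are unnecessary, and the size of the smallest covering for the exponential symmetries is read off from one Lie algebra.

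We have not determined the best lower bound on $m$ in Theorem 2. Example 4 shows that the theorem fails for $m=2$. For $3\le m\le2r+5$ our results cover only the symmetries induced by the linear equation.

## Appendix

**The case $n=1$ of Proposition 1**

We keep the notation of that proof, with $f_{uu}\neq0$. Write $\ell=\ell_0$ and $\nu=\ell_1$, and let primes on $f$ denote derivatives in its second argument. We have
$$Yu=\alpha u+\beta,\qquad \alpha=a+\nu,\qquad\beta=\zeta v\ne0.$$
Since $n=1$, there is a function $\sigma$ such that $K\nu=\sigma K\ell$ for every iterated bracket $K$.

For a free variable $z$ put
$$R(z)=(D\xi)f(t,z)+\xi f_t(t,z)+(\alpha z+\beta)f'(t,z).$$
The terms of degree zero and one in $s$ in (12) give
$$K_j\ell=-v^jf^{(j)}(t,u),\qquad K_j\nu=-v^jR^{(j)}(u),\qquad j\ge1.$$
So all derivatives of $R-\sigma f$ of order at least two vanish at $z=u$. Hence, identically in $z$,

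$$(D\xi-\sigma)f+\xi f_t+(\alpha z+\beta)f'=hz+h_0 \tag{A.1}$$

for some functions $h,h_0$. It follows that $K_1\nu=\sigma K_1\ell-vh$.

Introduce the derivations
$$\delta=\frac{K_2}{K_2\ell},\qquad \varepsilon=\frac1v\big(K_1-(K_1\ell)\,\delta\big).$$
Both kill $t$, $\xi$, $D\xi$ and $a$. Also $\delta\zeta=0$, because $\zeta\in\mathcal M$. Therefore

$$\delta\alpha=\sigma,\qquad\delta\beta=\beta,\qquad\varepsilon\alpha=-h,\qquad\varepsilon\sigma=-h-\delta h.$$

The last relation comes from expanding $[K_1,K_2]\nu=\sigma[K_1,K_2]\ell$ and dividing by $vK_2\ell$. Applying $\delta$ to (A.1) gives

$$(\sigma z+\beta)f'-(\delta\sigma)f=(\delta h)z+\delta h_0. \tag{A.2}$$

Call a triple $(\alpha_1,\beta_1,\sigma_1)$ *admissible* if $(\alpha_1z+\beta_1)f'-\sigma_1f$ is affine in $z$. This is equivalent to
$$(\alpha_1z+\beta_1)f'''=(\sigma_1-2\alpha_1)f''.$$
From (A.2), from $\delta$ applied to (A.2), and from $\varepsilon$ applied to (A.1), we obtain three admissible triples:

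$$(\sigma,\ \beta,\ \delta\sigma),\qquad(\delta\sigma,\ \beta,\ \delta^2\sigma),\qquad(-h,\ \varepsilon\beta,\ -h-\delta h).$$

Suppose $f'''\ne0$. An admissible triple with $\sigma_1=2\alpha_1$ is then zero, so all admissible triples are proportional. The first two have the same nonzero middle entry, which gives $\delta\sigma=\sigma$. The third must then have equal first and last entries, so $\delta h=0$. Differentiating (A.2) in $z$ now gives $(\sigma z+\beta)f''=0$, a contradiction.

Thus $f=b_0+b_1z+b_2z^2$ with $b_2\ne0$, and admissibility means $\sigma_1=2\alpha_1$. The first and third triples give
$$\delta\sigma=2\sigma,\qquad\delta h=h,\qquad\varepsilon\sigma=-2h.$$
The coefficient of $z$ in (A.2) is then $h=2\beta b_2-\sigma b_1$. Applying $\delta$ gives $h=2\beta b_2-2\sigma b_1$, so $\sigma b_1=0$.

If $b_1\ne0$, then $\sigma=0$. Hence $h=-\tfrac12\varepsilon\sigma=0$ and $\beta b_2=0$, a contradiction. Therefore $f=b_0+b_2u^2$, which is of chain type. $\square$
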